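# Local metrics of the free field in dimension three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar Gaussian free field determines, in a local way, a random length metric with the Euclidean topology. We ask whether the free field in dimension $d\ge3$, or any Gaussian field with covariance $|x-y|^{-\beta}$, can do the same. No formula for the metric, no Weyl scaling and no moment bound is assumed.

We show that such a metric is deterministic as soon as the ratio of the distances around and across an annulus is tight. In particular, every self-similar one is a norm, and so is every self-similar scaling limit of a first passage percolation driven by the field.

The tightness condition cannot be removed. Without it, the distance between two points can approximate any non-negative function of the field. Our construction applies to every field with locally integrable covariance. It has no analogue for white noise, whose local metrics are all deterministic.

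**Contents.** 1 Introduction · 2 Notations and assumptions · 3 A rigidity theorem for local metrics · 4 Metrics with independent parts · 5 The construction of the metric · A Technical proofs · B Symbolic index

## 1 Introduction

This article asks whether the Gaussian free field gives rise to a random geometry in dimension three or higher, as it does in the plane. The planar result goes as follows. Let $h_\varepsilon$ be the heat kernel mollification of a planar free field $h$, and set
$$
D^\varepsilon(x,y)=a_\varepsilon^{-1}\inf_{\gamma:x\to y}\int_0^1 e^{\xi h_\varepsilon(\gamma(t))}|\dot\gamma(t)|\,dt . \tag{1.1}
$$
For subcritical $\xi$ and suitable constants $a_\varepsilon$, these metrics are tight [DDDF20] and converge in probability [GM21] to the Liouville quantum gravity (LQG) metric. Three properties of the limit make no reference to (1.1):

- It is a length metric with the Euclidean topology.
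- The lengths of the paths in an open set depend only on the field in that set.
- Its law is invariant under translations and dilations, up to a random constant factor.

We look for metrics of this kind over the centred Gaussian field $\varphi$ on $\mathbf R^d$, $d\ge2$, with
$$
\mathbf E\,\varphi(f)\varphi(g)=\iint\frac{f(x)g(y)}{|x-y|^{\beta}}\,dx\,dy,\qquad 0<\beta<d. \tag{1.2}
$$
These are the fractional Gaussian fields lying strictly between the log-correlated field and white noise [LSSW16]. For $d\ge3$ and $\beta=d-2$, one obtains the free field.

Throughout, a *length metric* is a metric $D$ on $\mathbf R^d$ which induces the Euclidean topology and for which $D(x,y)$ is the infimum of the $D$-lengths of the paths from $x$ to $y$. For $U$ open, the *internal metric* $D_U$ is the same infimum taken over paths in $U$. We write $\mathcal F(U)$ for the completed $\sigma$-algebra generated by $\varphi(f)$, $f\in\mathcal C_c^\infty(U)$.

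**Definition 1.1.** A *local metric* of a random distribution $\varphi$ is a random length metric $D$ such that $D_U$ is $\mathcal F(U)$-measurable for every open $U\subset\mathbf R^d$.

**Remark 1.2.** These are the length space and locality axioms of [GM21]. We do not prescribe how $D$ changes when a function is added to $\varphi$.

The variance of the mollified field (1.2) grows like a power of $1/\varepsilon$, so the usual renormalisation of its exponential breaks down. This only rules out one formula, but it suggests a more general argument. Adding a smooth function to $\varphi$ changes its law on a ball of radius $r$ by $O(r^{\beta/2})$ in total variation. A path is made of short pieces, and each piece barely notices the change. One would like to conclude that $D$ does not notice it either.

This conclusion is wrong. A distance is an infimum over very many paths, and an infimum can amplify a small bias, as happens near a percolation threshold. We show that the argument can be completed when distances around and across annuli are comparable, and that amplification really occurs otherwise.

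### 1.1 The main theorems

Let $A(z,r)=B_{2r}(z)\setminus\bar B_{r/4}(z)$. The distances *across* and *around* this annulus are
$$
R(z,r)=D\big(\partial B_{r/2}(z),\partial B_r(z)\big),\qquad
L(z,r)=\sup_{x,y\in\partial B_r(z)}D_{A(z,r)}(x,y). \tag{1.3}
$$
Both are finite and positive for every length metric.

**Assumption 1.** The laws of $L(z,r)/R(z,r)$, for $z\in\mathbf R^d$ and $0<r\le1$, form a tight family on $[0,\infty)$.

The LQG metric satisfies this assumption, since for it the law of the ratio depends on neither $z$ nor $r$. Our main result is that no such metric survives for $\beta>0$.

**Theorem 1.3.** *Let $\varphi$ be as in (1.2). Every local metric of $\varphi$ satisfying Assumption 1 is almost surely equal to a deterministic metric.*

Locality alone gives the opposite answer, for a much larger class of fields.

**Assumption 2.** There is $K\in L^1_{\rm loc}(\mathbf R^d\times\mathbf R^d)$ such that $\mathbf E\,\varphi(f)^2=\iint f(x)f(y)K(x,y)\,dx\,dy$ for all $f\in\mathcal C_c^\infty(\mathbf R^d)$.

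**Theorem 1.4.** *Let $d\ge2$, and let $\varphi$ be a random distribution, Gaussian or not, satisfying Assumption 2. Let $X$ be an $\mathcal F(\mathbf R^d)$-measurable random variable with values in $[0,\infty)$, let $x\ne y$, and let $\varepsilon>0$. Then there is a local metric $D$ of $\varphi$ such that*
$$
\mathbf P\big(|D(x,y)-X|>\varepsilon\big)\le\varepsilon .
$$
*In particular, the free field has non-deterministic local metrics in every dimension $d\ge3$.*

White noise just fails Assumption 2, and for it no analogue of Assumption 1 is needed.

**Theorem 1.5.** *Let $D$ be a random length metric such that $D_U$ and $D_V$ are independent whenever $U$ and $V$ are disjoint open sets. Then $D$ is deterministic. In particular, every local metric of white noise is deterministic.*

**Remark 1.6.** The metrics of Theorem 1.4 are not translation invariant. We do not know whether translation invariance in law, with no scaling hypothesis, can replace Assumption 1 in Theorem 1.3. We also say nothing about metrics with other topologies, such as chemical distances on critical clusters.

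We now compare these results with earlier work. Local metrics of the planar field were introduced by Gwynne and Miller [GM20], and tightness across scales is one of the axioms of [DFGPS20]. In higher dimensions, the theory has been developed for log-correlated fields instead of the free field. Ding, Gwynne and Zhuang [DGZ23] prove tightness of the analogue of (1.1) in that setting. We know of no earlier existence or non-existence theorem for general local metrics of the fields (1.2). The corresponding question for *additive* objects has been studied by Wiener chaos expansions, see Dobrushin and Kelbert [DK83] for local functionals and Chevyrev and Ferrucci [CF26] for rough path lifts. Those methods rely on additivity, which distances do not have.

Several of our tools are borrowed. The covering argument of Section 3.2 adapts the bi-Lipschitz criterion of [GM20]. Bounding the effect of a local resampling by the time a geodesic spends there is standard in first passage percolation, see [Kes93, GM20]. Section 4 is close in spirit to Aldous' variance bound for increasing set-valued processes [Ald16]. Section 5 uses the realisation of Boolean functions by series–parallel circuits [Sha38] and Bing's extension of length metrics [Bin49].

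### 1.2 Applications

#### 1.2.1 Self-similar metrics

Call a random length metric *self-similar* if the law of
$$
D(z+r\,\cdot\,,z+r\,\cdot\,)\,/\,D(z,z+re_1)
$$
does not depend on $z\in\mathbf R^d$ or $r>0$. The LQG metric is self-similar in this sense.

**Corollary 1.7.** *Every self-similar local metric of the field (1.2) has the form $D(x,y)=\|x-y\|$ for a deterministic norm.*

*Proof.* The law of $L(z,r)/R(z,r)$ does not depend on $(z,r)$, so $D$ is deterministic by Theorem 1.3. Hence $D(z+rx,z+ry)=c(z,r)D(x,y)$, where $c$ is a continuous homomorphism from the group of maps $x\mapsto z+rx$ to $(0,\infty)$. Translations are commutators in this group, so $c(z,r)=r^a$ for some $a$.

It follows that $D(x,y)$ is comparable to $|x-y|^a$. The triangle inequality excludes $a>1$, and the existence of non-constant paths of finite length excludes $a<1$. $\square$

#### 1.2.2 Scaling limits of first passage percolation

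The result extends to limits in law, which need not a priori be functions of the field.

**Corollary 1.8.** *Let $\varphi$ be as in (1.2) and let $r_n\to0$. Let $D^n$ be random length metrics such that $D^n_U$ is $\mathcal F(U+B_{r_n}(0))$-measurable for every open $U$. Suppose that $D^n$ converges in law, locally uniformly, to a length metric $D$ satisfying Assumption 1. Then $D$ is deterministic. In particular, every self-similar limit is a norm.*

This covers the metrics $w_n(\varphi*\rho_n)\,|dx|$, for mollifiers $\rho_n$ with shrinking supports and arbitrary continuous functions $w_n>0$. No choice of coupling constants or renormalisation makes them converge to a self-similar random length metric. The proof is in Appendix A.2.

### 1.3 Outline

Section 2 collects the facts about length metrics and Gaussian fields that we use.

Theorem 1.3 is proved in Section 3, in two steps. The field forgets its large scales, so Assumption 1 forces $D$ to be bi-Lipschitz equivalent to an independent copy of itself. We then cut a smooth shift of the field into bumps of width $r$. Each bump has Cameron–Martin norm $O(r^{\beta/2})$, while the bi-Lipschitz bound keeps the sum of their influences bounded. Hence shifts do not change $\mathbf E D(x,y)$, and this forces $D$ to be deterministic.

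Section 4 proves Theorem 1.5 by growing a metric ball. The conditional expectation of $e^{-D(x,y)}$ is then a martingale which is close to a process with bounded variation and small jumps, so it is nearly constant.

Section 5 proves Theorem 1.4. We build a circuit whose switches are opened by the field, replace each switch by a circuit of smaller switches, and iterate. This requires many disjoint switches that read almost the same variable. Assumption 2 provides them, because a test function can be replaced by a rapidly oscillating one with a sparse support.

## 2 Notations and assumptions

### 2.1 Conventions

We always take $d\ge2$. The open Euclidean ball is $B_r(z)$, and $e_1$ is the first basis vector. Diameters are Euclidean unless a metric is named. Length metrics are viewed as elements of $\mathcal C(\mathbf R^d\times\mathbf R^d)$ with the topology of locally uniform convergence.

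### 2.2 Length metrics

For $U$ open and $x,y\in U$,
$$
D_U(x,y)=\inf\sum_{i=1}^kD(x_{i-1},x_i), \tag{2.1}
$$
where the infimum is over chains $x=x_0,\dots,x_k=y$ with $D(x_{i-1},x_i)<D(x_{i-1},U^c)$. Indeed, a nearly optimal path for such a step stays in $U$, and a fine partition of a path in $U$ is such a chain.

The intermediate points can be taken rational, so $D_U$ is a Borel function of $D$. Moreover, $D_U=D$ near each point of $U$. Thus $D_U$ is finite and continuous when $U$ is connected, and it determines $D_V$ for $V\subset U$. Two length metrics which agree near each point of $U$ have the same internal metric on $U$.

For bounded $U$, set
$$
\Theta_U(D)(x,y)=\min\{D(x,y),D(x,\partial U)\},\qquad x,y\in\bar U. \tag{2.2}
$$
This is a continuous function of $D$. It is determined by $D_U$, and by (2.1) it determines $D_U$. Note also that both quantities in (1.3) are determined by $D_{A(z,r)}$.

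### 2.3 Gaussian fields

Let $\varphi$ be as in (1.2), and write $\|f\|^2=\mathbf E\varphi(f)^2$. The Cameron–Martin norm is the dual norm
$$
\|h\|_*^2=c\int|k|^{d-\beta}|\hat h(k)|^2\,dk,\qquad\text{so that}\qquad\Big|\int fh\Big|\le\|f\|\,\|h\|_* .
$$
Test functions are dense in the Cameron–Martin space. We write $W(h)$ for the Gaussian variable in the closed span of the field which satisfies $\mathbf E\,W(h)\varphi(f)=\int fh$ for all $f$. Its variance is $\|h\|_*^2$. In this subsection, constants depend only on $d$ and $\beta$.

**Lemma 2.1.**

(a) *If $h$ is supported in a ball of radius $r$ and $|\partial^\alpha h|\le r^{-|\alpha|}$ for $|\alpha|\le d$, then $\|h\|_*\le Cr^{\beta/2}$.*

(b) *If $g\in\mathcal C_c^\infty(B_r(z))$ and $f\in\mathcal C_c^\infty(\mathbf R^d\setminus\bar B_\ell(z))$, then*
$$
|\mathbf E\varphi(f)\varphi(g)|\le C(r/\ell)^{\beta/2}\|f\|\,\|g\| .
$$

*Proof.* Part (a) is clear for $r=1$ and follows by scaling in general.

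For (b), take $z=0$ and $\ell=1$ by scaling. We may assume $r\le1/8$, since otherwise Cauchy–Schwarz suffices. Put $u=f*|\cdot|^{-\beta}$. Let $\chi_j=\chi_0(2^{-j}\cdot)$, $j\ge0$, be a partition of unity on $\{|x|\ge1\}$ with $\chi_0$ supported in $\{1/2\le|x|\le2\}$.

For $|y|\le1/4$ and $|\alpha|\le d$, part (a) bounds the $\|\cdot\|_*$-norm of $x\mapsto\chi_j(x)\partial_y^\alpha|x-y|^{-\beta}$ by $C2^{-j\beta}2^{j\beta/2}$. Summing over $j$ gives $|\partial^\alpha u(y)|\le C\|f\|$.

Now let $\chi\in\mathcal C_c^\infty(B_2(0))$ equal $1$ on $B_1(0)$. By (a) again,
$$
|\mathbf E\varphi(f)\varphi(g)|=\Big|\int g\,\chi(\cdot/r)\,u\Big|\le Cr^{\beta/2}\|f\|\,\|g\|.\qquad\square
$$

We combine this with two known results.

- The maximal correlation between the $\sigma$-algebras generated by two jointly Gaussian families equals the maximal correlation between their linear spans [KR60].
- Let $X_1,\dots,X_n$ be centred, jointly Gaussian vectors. Suppose that their joint covariance matrix is at most $q$ times its block diagonal part. Then $\mathbf E\prod_jF_j(X_j)\le\prod_j(\mathbf E F_j(X_j)^q)^{1/q}$ for all measurable $F_j\ge0$ [CDP15, Thm 1].

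**Lemma 2.2.** *There are constants $C$ and $q$ with the following properties.*

(a) *If $E\in\mathcal F(B_r(z))$ and $E'\in\mathcal F(\mathbf R^d\setminus\bar B_\ell(z))$, then*
$$
|\mathbf P(E\cap E')-\mathbf P(E)\mathbf P(E')|\le C(r/\ell)^{\beta/2}.
$$

(b) *If $J\subset\mathbf N$ is finite and $E_j\in\mathcal F(A(z,2^{-j}))$ for $j\in J$, then*
$$
\mathbf P\Big(\bigcap_{j\in J}E_j\Big)\le\prod_{j\in J}\mathbf P(E_j)^{1/q}.
$$

*The same holds for the $\sigma$-algebras generated by a pair of independent copies of $\varphi$.*

*Proof.* Part (a) follows from Lemma 2.1(b) and the first result above.

For (b), let $f_j\in\mathcal C_c^\infty(A(z,2^{-j}))$. Then
$$
|\mathbf E\varphi(f_j)\varphi(f_k)|\le C2^{-\beta|j-k|/2}\|f_j\|\,\|f_k\|,
$$
by Lemma 2.1(b) if $|j-k|\ge3$ and by Cauchy–Schwarz otherwise. Hence $\|\sum_jf_j\|^2\le q\sum_j\|f_j\|^2$ for some $q$. The second result now gives (b) for events depending on finitely many test functions, and the general case follows by approximation.

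Both covariance bounds hold equally for a pair of independent copies. $\square$

## 3 A rigidity theorem for local metrics

In this section $\varphi$ is as in (1.2). Call a random length metric $D$ *tame* if there are a deterministic length metric $d_0$ and a constant $M$ such that
$$
M^{-1}d_0\le D\le Md_0\qquad\text{almost surely.} \tag{3.1}
$$
Theorem 1.3 is the combination of the next two statements.

**Proposition 3.1.** *Every local metric satisfying Assumption 1 is tame.*

**Proposition 3.2.** *Every tame local metric is deterministic.*

### 3.1 Concentration of crossing distances

Let $D$ be a local metric satisfying Assumption 1. Let $(\varphi',D')$ be an independent copy of $(\varphi,D)$, and write $R',L'$ for the quantities (1.3) of $D'$.

**Lemma 3.3.** *For every $p>0$ there is $M$ such that*
$$
\mathbf P\big(L'(z,r)>MR(z,r)\big)\le p\qquad\text{for all }z\in\mathbf R^d,\ r\le1 .
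$$

*Proof.* If $|z-z'|=r$, the sphere $\partial B_r(z')$ contains both $z$ and a point outside $B_r(z)$. Therefore $R(z,r)\le L(z',r)$, and symmetrically $R(z',r)\le L(z,r)$. Set $X_k=\log R(z+kre_1,r)$. By Assumption 1, for each fixed $k$ the variables $X_k-X_0$ are tight, uniformly in $(z,r)$.

Let $\eta=p/17$. The variable $X_0$ is $\mathcal F(B_{2r}(z))$-measurable, and $X_k$ is $\mathcal F(\mathbf R^d\setminus\bar B_{(k-2)r}(z))$-measurable. Choose $k$ so that the bound in Lemma 2.2(a) for these two sets is at most $\eta$. Then choose $M_1$ with $\mathbf P(|X_k-X_0|>M_1)\le\eta$. Both choices are independent of $(z,r)$.

If $m$ is a median of $X_k$, then
$$
\tfrac12\mathbf P(X_0>m+M_1)\le\mathbf P(X_0>m+M_1,\ X_k\le m)+\eta\le2\eta .
$$
The lower tail is bounded in the same way, so $\mathbf P(|X_0-m|>M_1)\le8\eta$.

This bound holds for $D'$ with the same $m$. Hence $R'(z,r)\le e^{2M_1}R(z,r)$ outside an event of probability $16\eta$. Finally, Assumption 1 gives $M_2$ with $\mathbf P(L'(z,r)>M_2R'(z,r))\le\eta$. We take $M=M_2e^{2M_1}$. $\square$

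### 3.2 Comparison with an independent copy

*Proof of Proposition 3.1.* Take $M$ from Lemma 3.3 with $p=2^{-3dq}$, where $q$ is the constant of Lemma 2.2. Call $(z,r)$ *good* if $L'(z,r)\le MR(z,r)$. This event depends only on $(\varphi,\varphi')$ in $A(z,r)$. By Lemma 2.2(b),
$$
\mathbf P\big(\text{no }(z,2^{-j})\text{ with }n\le j<2n\text{ is good}\big)\le2^{-3dn}.
$$
The grid $2^{-2n}d^{-1/2}\mathbf Z^d\cap B_n(0)$ has $O(n^d2^{2dn})$ points. By Borel–Cantelli, the following therefore holds almost surely for all large $n$:
$$
\text{each point of }B_{n-1}(0)\text{ lies in }B_{r/2}(z)\text{ for some good }(z,r)\text{ with }2^{-2n}\le r\le2^{-n}. \tag{3.2}
$$

Fix such a realisation, a path $\gamma$ between points $x\ne y$, and a large $n$. Put $t_0=0$. Given $t_k$, use (3.2) to choose a good $(z_k,r_k)$ with $\gamma(t_k)\in B_{r_k/2}(z_k)$. Let $t_{k+1}$ be the first later time at which $\gamma$ hits the boundary of $B^k=B_{r_k}(z_k)$.

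By uniform continuity of $\gamma$, there is an index $N$ for which no such time exists, and $N\ge1$ if $n$ is large. Each completed step crosses an annulus, so
$$
\sum_{k<N}L'(z_k,r_k)\le M\sum_{k<N}R(z_k,r_k)\le M\operatorname{len}_D(\gamma). \tag{3.3}
$$

Consecutive balls overlap, so the union of $B^0,\dots,B^{N-1}$ is connected. Keep only the balls which are maximal for inclusion. If two of these overlap, their boundary spheres intersect. Hence the union $\Sigma$ of their boundary spheres is connected, and its $D'$-diameter is at most the left side of (3.3).

Both $x$ and $y$ lie within Euclidean distance $2^{2-n}$ of $\Sigma$. Letting $n\to\infty$ gives $D'(x,y)\le M\operatorname{len}_D(\gamma)$. Thus $D'\le MD$ almost surely, and by symmetry $D\le MD'$. By Fubini's theorem, almost every realisation of $D'$ can serve as $d_0$ in (3.1). $\square$

### 3.3 The response to a shift

**Lemma 3.4.** *If $D$ is a tame local metric, then $\mathbf E[D(x,y)W(h)]=0$ for all $x,y$ and all $h\in\mathcal C_c^\infty(\mathbf R^d)$.*

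*Proof.* Write $F=D(x,y)$, which is bounded by (3.1). Constants in this proof do not depend on the scale $r\in(0,1/2)$.

Choose $\chi\in\mathcal C_c^\infty((-1,1)^d)$ with $\sum_{i\in\mathbf Z^d}\chi(\cdot-i)=1$, and put $h_i=h\,\chi(\cdot/r-i)$. We keep only the $O(r^{-d})$ indices with $h_i\ne0$. Each point lies in at most $2^d$ of the supports $Q_i=\operatorname{supp}h_i$. By Lemma 2.1(a), $\|h_i\|_*\le Cr^{\beta/2}$.

Let $g_i=W(h_i)/\|h_i\|_*$, and let $g$ be a standard Gaussian independent of $\varphi$. Resample the field in the direction $h_i$ by setting
$$
\varphi^i=\varphi+(g-g_i)\,h_i/\|h_i\|_* .
$$
The field $\varphi-g_ih_i/\|h_i\|_*$ is independent of $(g_i,g)$, so $(\varphi,g_i)$ and $(\varphi^i,g)$ are exchangeable. Let $D^i$ be the metric associated with $\varphi^i$, and let $F^i=D^i(x,y)$. Then $F^i$ is independent of $g_i$, and $F$ is independent of $g$. Exchangeability now gives
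$$
\mathbf E[Fg_i]=\tfrac12\mathbf E\big[(F^i-F)(g-g_i)\big]=\mathbf E\big[(F^i-F)_+(g-g_i)\big]. \tag{3.4}
$$

The fields $\varphi^i$ and $\varphi$ agree outside $Q_i$. By locality, $D^i$ and $D$ almost surely have the same internal metric on $\mathbf R^d\setminus Q_i$. By (3.1), we also have $D^i\le M^2D$.

Let $\gamma$ be a path from $x$ to $y$ of finite length, and let $\ell_i$ be the $D$-length that it spends in $Q_i$. The last two facts give $F^i\le\operatorname{len}_D(\gamma)+M^2\ell_i$, while $\sum_i\ell_i\le2^d\operatorname{len}_D(\gamma)$. There are finitely many indices, so letting $\operatorname{len}_D(\gamma)\to F$ yields
$$
\sum_i(F^i-F)_+\le2^dM^2F\le C\qquad\text{almost surely.} \tag{3.5}
$$

Since $W(h)=\sum_i\|h_i\|_*g_i$, we obtain from (3.4) and (3.5) that
$$
|\mathbf E[FW(h)]|\le Cr^{\beta/2}\,\mathbf E\max_i|g-g_i|\le Cr^{\beta/2}\sqrt{\log(1/r)} .
$$
The last step is the usual bound for the maximum of $O(r^{-d})$ Gaussians, which needs no independence. Let $r\to0$. $\square$

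*Proof of Proposition 3.2.* Fix $h\in\mathcal C_c^\infty(\mathbf R^d)$, and view $D$ and $F=D(x,y)$ as functions of the field. By the Cameron–Martin theorem, the laws of $\varphi+th$ and $\varphi$ are equivalent. Hence $D(\varphi+th)$ is again a tame local metric of $\varphi$. The Cameron–Martin formula and Lemma 3.4 give
$$
\frac d{dt}\mathbf E F(\varphi+th)=\mathbf E\big[F(\varphi+th)W(h)\big]=0 .
$$
Consequently $\mathbf E\big[(F-\mathbf EF)e^{W(h)}\big]=0$ for every test function $h$. These exponentials span a dense subspace of $L^2(\mathcal F(\mathbf R^d))$, so $F$ is almost surely constant. It remains to let $x,y$ run over the rational points and use continuity. $\square$

**Remark 3.5.** For a log-correlated field, the norm of a bump of unit height does not tend to zero with its width. This is why Lemma 3.4 does not extend to $\beta=0$. Lemma 3.3 fails there too, because crossing distances of the LQG metric carry a random factor coming from larger scales.

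## 4 Metrics with independent parts

In this section $D$ is as in Theorem 1.5. Fix a point $x$ and a closed set $F\not\ni x$ with bounded complement, and put $T=D(x,F)$.

**Proposition 4.1.** *The variable $T$ is almost surely constant.*

Taking $F=\{y\}\cup B_\ell(0)^c$, with $x,y$ rational and $\ell$ an integer, shows that $\Theta_{B_\ell(0)}(D)$ is deterministic. Then so is $D=\lim_\ell D_{B_\ell(0)}$, which proves Theorem 1.5.

### 4.1 The exploration

Tile $\mathbf R^d$ by closed cubes of side $r$, with $1/r\in\mathbf N$, such that $x$ is the centre of a cube $S_0$. Take $r$ so small that $S_0\cap F=\emptyset$. Let $\omega$ be the largest $D$-diameter of a cube meeting $F^c$. By continuity of $D$, we have $\omega\to0$ almost surely as $r\to0$.

For a finite union of cubes $S$, write $T(S)=D(S,F)$. Given $S_k$, let $\tau_k=D(x,\partial S_k)$. If $S_k$ meets $F$, we stop and set $N=k$. Otherwise, consider the cubes not contained in $S_k$ which contain a point $p\in\partial S_k$ with $D(x,p)=\tau_k$. We form $S_{k+1}$ by adding the first of them, in a fixed enumeration.

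Each added cube meets $F^c$, so $N$ is bounded for fixed $r$. For $k>N$, we set $S_k=S_N$ and $\tau_k=\tau_N$.

**Lemma 4.2.**

(a) *For any deterministic sequence $s_0,\dots,s_k$ of unions of cubes, the event $\{S_j=s_j\text{ for all }j\le k\}$ is determined by $D_{\operatorname{int}s_k}$. On this event, so are $\tau_0,\dots,\tau_k$. The variable $T(s_k)$ is determined by $D_{\mathbf R^d\setminus s_k}$.*

(b) *One has $\tau_0\le\omega$ and $0\le\tau_{k+1}-\tau_k\le\omega$, as well as*
$$
|T-\tau_k-T(S_k)|\le\omega . \tag{4.1}
$$

*Proof.* (a) Let $s$ be a finite union of cubes with $x\in\operatorname{int}s$. Then $\tau=D(x,\partial s)$ is the lower limit of $D_{\operatorname{int}s}(x,y)$ as $y\to\partial s$. The points of $\partial s$ at distance $\tau$ from $x$ are exactly those in the closure of
$$
\{y\in\operatorname{int}s:\ D_{\operatorname{int}s}(x,y)<\tau\}.
$$
To see this, stop a nearly optimal path just before it reaches length $\tau$. The first two claims follow by induction on $k$.

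For the third claim, $T(s)=0$ if $s$ meets $F$. Otherwise $T(s)$ is the lower limit of $D_{\mathbf R^d\setminus s}(y,F)$ as $y\to s$.

(b) Clearly $\tau_k$ is non-decreasing. Put $\tau_{-1}=0$. For $k\le N$, each cube of $S_k$ contains a point within $D$-distance $\tau_{k-1}$ of $x$. So all of $S_k$ is within $D$-distance $\tau_{k-1}+\omega$ of $x$. This gives the bounds on $\tau_k$, and also $T\le\tau_k+\omega+T(S_k)$.

For $k<N$, a path from $x$ to $F$ first reaches $\partial S_k$ and later travels from $S_k$ to $F$. Hence $T\ge\tau_k+T(S_k)$. For $k=N$, we have $T(S_N)=0$ and $T\ge\tau_{N-1}\ge\tau_N-\omega$. $\square$

### 4.2 A martingale argument

*Proof of Proposition 4.1.* Let $\mathcal G_k=\sigma(S_j,\tau_j:j\le k)$ and $\bar\omega=\omega\wedge1$. For deterministic $S$, put $g(S)=\mathbf Ee^{-T(S)}$. Define
$$
M_k=\mathbf E[e^{-T}\mid\mathcal G_k],\qquad Y_k=e^{-\tau_k}g(S_k).
$$
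By Lemma 4.2(a) and the independence hypothesis, $Y_k=\mathbf E[e^{-\tau_k-T(S_k)}\mid\mathcal G_k]$. So (4.1) and Doob's inequality give
$$
\Big\|\sup_k|M_k-Y_k|\Big\|_{L^2}\le2\|\bar\omega\|_{L^2}. \tag{4.2}
$$

The function $g$ takes values in $(0,1]$ and increases with $S$. Adding to $S$ an adjacent cube which meets $F^c$ lowers $T(S)$ by at most $\omega$, so it raises $g$ by at most $\mathbf E\bar\omega$. Thus
$$
Z_k=g(S_k)-e^{-\tau_k}
$$
is non-decreasing, takes values in $(-1,1)$, and has jumps of size at most $\bar\omega+\mathbf E\bar\omega$. Moreover, $|Y_l-Y_k|\le Z_l-Z_k$ for $k\le l$.

Fix $n\ge1$ and define the stopping times
$$
\sigma_j=N\wedge\inf\{k:Z_k\ge-1+j/n\},\qquad0\le j\le2n .
$$
Then $\sigma_0=0$, $\sigma_{2n}=N$, and $Z_{\sigma_{j+1}}-Z_{\sigma_j}\le1/n+\bar\omega+\mathbf E\bar\omega$. Together with (4.2), this gives
$$
\|M_{\sigma_{j+1}}-M_{\sigma_j}\|_{L^2}\le1/n+6\|\bar\omega\|_{L^2}.
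$$
Martingale increments are orthogonal, so
$$
\mathbf E(M_N-M_0)^2\le2n\big(1/n+6\|\bar\omega\|_{L^2}\big)^2 .
$$

Finally, $|Y_N-e^{-T}|\le\bar\omega$ by (4.1). Also $|Y_0-g(S_0)|\le\bar\omega$, and $g(S_0)$ is a constant. Using (4.2) again and letting $r\to0$, we obtain $\operatorname{Var}(e^{-T})\le2/n$. Since $n$ is arbitrary, $T$ is constant. $\square$

**Remark 4.3.** The proof of Theorem 1.5 used independence for only countably many pairs $(U,V)$.

## 5 The construction of the metric

In this section $\varphi$ satisfies Assumption 2, which we use only through the following consequence. Suppose that test functions $f_n$, supported in a fixed compact set, converge to a test function $f$ weakly-$*$ in $L^\infty$. Then $(f_n-f)\otimes(f_n-f)\to0$ weakly-$*$, and therefore
$$
\varphi(f_n)\to\varphi(f)\quad\text{in }L^2(\mathbf P). \tag{5.1}
$$

A *disc* is an orientation preserving smooth embedding $\iota$ of the closed unit ball into $\mathbf R^d$. We identify a disc with its image, and call $\iota(-e_1)$ and $\iota(e_1)$ its *terminals*.

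We use the disc theorem ([Pal60], [Hir76, Ch. 8]) in the following form. Let $(\iota_k)$ and $(\iota_k')$ be two finite families of discs in a connected open set $O$, with the same index set, each family being pairwise disjoint. Then there is a compactly supported diffeomorphism $\Psi$ of $O$ with $\Psi\circ\iota_k=\iota'_k$ for all $k$. This follows from the case of one disc by induction, because removing a disc leaves $O$ connected when $d\ge2$.

### 5.1 Splitting an event

**Lemma 5.1.** *Let $V$ be an open ball and let $f_1,\dots,f_n\in\mathcal C_c^\infty(V)$. There are pairwise disjoint discs $S_l\subset V$ and functions $g_l\in\mathcal C_c^\infty(\operatorname{int}S_l)$ such that the norms $\|\varphi(g_l)-\varphi(f_l)\|_{L^2}$ are as small as we wish.*

*Proof.* Choose $n$ disjoint closed balls in $(0,1)^d$. Let $\theta_l$ be a smooth $\mathbf Z^d$-periodic function with mean $1$, supported in the interiors of the integer translates of the $l$-th ball. Put $g_l=f_l\,\theta_l(\cdot/\eta)$. As $\eta\to0$, we have $g_l\to f_l$ weakly-$*$, so (5.1) applies.

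For small $\eta$, the support of $g_l$ is covered by the interiors of a finite family $\mathcal B_l$ of closed balls in $V$. All balls in all these families are pairwise disjoint.

Take any $n$ disjoint discs in $V$. In the interior of the $l$-th one, place $\#\mathcal B_l$ disjoint smaller discs. The disc theorem gives a diffeomorphism $\Psi$ of $V$ which, for every $l$, sends these smaller discs onto the balls of $\mathcal B_l$. Let $S_l$ be the image of the $l$-th disc under $\Psi$. $\square$

**Lemma 5.2.** *Let $O$ be open, let $\mathcal E\subset\mathcal F(O)$ be finite, and let $\eta,r>0$. There are integers $I,J\ge1$ with the following property. For every $m$ and all $E_1,\dots,E_m\in\mathcal E$, with repetitions allowed, there are pairwise disjoint discs $S_{kij}\subset O$ of diameter at most $r$, and events $E_{kij}\in\mathcal F(\operatorname{int}S_{kij})$, such that*
$$
\mathbf P\Big(\bigcup_{k\le m}\Big[E_k\,\triangle\bigcup_{i\le I}\bigcap_{j\le J}E_{kij}\Big]\Big)\le\eta . \tag{5.2}
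$$

*Proof.* By Vitali's covering theorem, $O$ is covered up to a null set by a countable family $\mathcal V$ of disjoint open balls in $O$, each of diameter at most $r$. Every $f\in\mathcal C_c^\infty(O)$ is then a bounded almost everywhere limit of finite sums $\sum_Vf\chi_V$ with $\chi_V\in\mathcal C_c^\infty(V)$.

By (5.1), the $\sigma$-algebra $\mathcal F(O)$ is therefore generated, up to null sets, by the events
$$
\{\varphi(f)>t\},\qquad f\in\mathcal C_c^\infty(V),\quad V\in\mathcal V,\quad\mathbf P(\varphi(f)=t)=0 . \tag{5.3}
$$
Up to null sets, this class is closed under complements. So each $E\in\mathcal E$ can be approximated, with error at most $\eta/(2\#\mathcal E)$, by a finite union of finite intersections of events (5.3). By repeating terms, we may assume that all unions have $I$ terms and all intersections have $J$ terms.

Given $E_1,\dots,E_m$, we thus have a list of $mIJ$ events of the form (5.3). In each ball $V$, apply Lemma 5.1 to the corresponding test functions, listed with multiplicity. Replace each event $\{\varphi(f_l)>t_l\}$ by $\{\varphi(g_l)>t_l\}$. The thresholds are not atoms, so the total error of these replacements can be made smaller than $\eta/2$. $\square$

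The first step of this proof also shows that $\mathcal F(O)=\mathcal F(\mathbf R^d)$ if $O^c$ has Lebesgue measure zero.

### 5.2 A recursive family of circuits

The *model circuit* $\Gamma(m,I,J)$ consists of arcs, which we call *wires*, and of discs. It has $m$ *blocks* in series. The $k$-th block joins a point $c_{k-1}$ to a point $c_k$ by $I+1$ parallel routes.

- One route is a single wire, the *bypass*.
- The other $I$ routes are the *branches*. Each consists of $J+1$ wires, called *links*, alternating with $J$ discs. A branch enters and leaves each of its discs at the two terminals.

This is a series–parallel pattern, so it can be drawn in the closed unit ball with no further intersections. We take $c_0=-e_1$ and $c_m=e_1$, and keep the rest of the drawing in the open ball.

Fix $X,x,y,\varepsilon$ as in Theorem 1.4. We construct a rooted tree with finite generations $\mathcal T_n$. Each vertex $v$ carries:

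- a disc $S_v$, with embedding $\iota_v$ and terminals $a_v,b_v$;
- a connected open set $O_v\supset\operatorname{int}S_v$;
- numbers $0<s_v\le\delta_v$;
- an event $E_v\in\mathcal F(O_v)$, unless $v$ is the root.

One should think of $S_v$ as a switch. Crossing it will cost at most $s_v$ if $E_v$ holds, and $\delta_v$ otherwise.

For the root $o$, take any disc with terminals $x$ and $y$, and put $O_o=\mathbf R^d\setminus\{x,y\}$. Choose $m_o\ge1$ with $\mathbf P(X>m_o\varepsilon)\le\varepsilon/2$, and set $\delta_o=m_o\varepsilon$ and $s_o=\varepsilon$.

Suppose that $\mathcal T_n$ has been constructed, and let $v\in\mathcal T_n$. We apply Lemma 5.2 in $O_v$, with $r=2^{-n}$ and $\eta=\varepsilon2^{-n-2}/\#\mathcal T_n$. It provides numbers $I_v,J_v$. The events $E_1,\dots,E_{m_v}$ in that lemma, which we call the *targets* of $v$, are chosen as follows.

- For the root, the targets are $\{X\le k\varepsilon\}$, $1\le k\le m_o$.
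- For $v\ne o$, we take $\mathcal E=\{E_v\}$ and $m_v=\max\{J_v,4\}$, so all targets equal $E_v$.

The children $w$ of $v$ are the triples $(k,i,j)$. They carry the discs and events given by the lemma, together with
$$
O_w=\operatorname{int}S_w,\qquad\delta_w=\frac{\delta_v}{m_v},\qquad s_w=\frac{s_v}{2m_vJ_v}. \tag{5.4}
$$

By the disc theorem, a compactly supported diffeomorphism $\Psi_v$ of $O_v$ sends the discs of $\iota_v(\Gamma(m_v,I_v,J_v))$ to the corresponding discs $S_w$. We extend $\Psi_v$ by the identity. The *wires of $v$* are the images of the model wires under $\Psi_v\circ\iota_v$. We assign the length $\delta_v/m_v$ to each bypass, and the length $\lambda_v=s_v/(2m_v(J_v+1))$ to each link. Thus
$$
J_vs_w+(J_v+1)\lambda_v=s_v/m_v . \tag{5.5}
$$

All of this is deterministic. Given a realisation of the field, call a branch *open* if $E_w$ holds for each of its discs. Call $v$ *faithful* if, for every $k$, its $k$-th target holds exactly when its $k$-th block has an open branch. By (5.2),
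$$
\sum_v\mathbf P(v\text{ is not faithful})\le\varepsilon/2 . \tag{5.6}
$$
In particular, the event $\Omega_0$ that all but finitely many vertices are faithful has probability one.

### 5.3 The deterministic background

Let $\mathcal W$ be the union of all wires. Parametrise each wire by an interval of its assigned length. Let $d_{\mathcal W}$ be the resulting path metric, defined using paths along finitely many wires.

Write $\mathcal W_v$ for the union of the wires of $v$ and of its descendants. For $v\ne o$, this set equals $\mathcal W\cap S_v$, and it meets the remaining wires only at $a_v$ and $b_v$.

**Lemma 5.3.** *The distance from $a_v$ to $b_v$ within $\mathcal W_v$ equals $\delta_v$. If $v\ne o$, every point of $\mathcal W_v$ is within $d_{\mathcal W}$-distance $4\delta_v$ of $a_v$.*

*Proof.* The bypasses form a path of length $\delta_v$. Conversely, a simple path from $a_v$ to $b_v$ crosses each of the $m_v$ blocks. In each block it either follows the bypass or crosses some $\mathcal W_w$ from one terminal to the other. By induction on the number of generations that the path uses, each block costs at least $\delta_v/m_v$.

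For the second claim, consider a point on a wire of $v$ itself. It can be reached from $a_v$ along bypasses and then along one branch, at cost at most
$$
\delta_v+J_v\delta_v/m_v+s_v\le3\delta_v .
$$
This includes the terminals of the children. Since $\delta_w\le\delta_v/4$, summing over generations gives $4\delta_v$. $\square$

Let $C_n=\bigcup_{v\in\mathcal T_n}S_v$, and put $C_\infty=\bigcap_{n\ge1}C_n$ and $G=\mathcal W\cup C_\infty$. Let $G_n$ be the union of $C_n$ and the wires of the generations below $n$. Each $G_n$ is compact and $G=\bigcap_{n\ge1}G_n$, so $G$ is compact. The wires of generation $n$ do not meet $C_{n+2}$. Hence, near each point of $\mathcal W$, the set $G$ is a finite graph.

**Lemma 5.4.** *The metric $d_{\mathcal W}$ extends to a length metric $d_0$ on $\mathbf R^d$.*

*Proof.* We first extend $d_{\mathcal W}$ to $G$, in which $\mathcal W$ is dense. The discs $S_v$ containing a given point of $C_\infty$ form a neighbourhood basis at that point. By Lemma 5.3, the $d_{\mathcal W}$-diameter of $\mathcal W\cap S_v$ tends to zero along this basis. So $d_{\mathcal W}$ extends to a continuous pseudometric $d_G$ on $G$.

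It separates each point of $\mathcal W$ from all other points, since $G$ is locally a finite graph there. Two distinct points of $C_\infty$ lie in distinct discs $S_v,S_{v'}$ of the same generation, and every path from $\mathcal W_v$ to $\mathcal W_{v'}$ contains a whole link attached to $S_v$. Thus $d_G$ is a metric, and by compactness it induces the Euclidean topology of $G$.

Each point of $C_\infty$ is the endpoint of a path through the terminals of the discs containing it, and the tails of this path have lengths tending to zero. Hence $d_G$ is given by infima of path lengths.

We now extend $d_G$ to $\mathbf R^d$, following [Bin49]. Choose a continuous concave function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, with right derivative $\psi'\ge1$, and with $d_G(p,q)\le\psi(|p-q|)$. The value $\psi'(0)=\infty$ is allowed. Let $\varrho(u,u')\in[0,\infty]$ be the infimum of $\int_\gamma\psi'(\operatorname{dist}(\cdot,G))\,ds$ over rectifiable paths $\gamma$ from $u$ to $u'$.

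A path starting in $G$ is within distance $s$ of $G$ after arclength $s$. Since $\psi'$ is non-increasing,
$$
\varrho(p,q)\ge\psi(|p-q|)\ge d_G(p,q)\qquad\text{for }p,q\in G. \tag{5.7}
$$
Define
$$
d_0(u,u')=\min\Big\{\varrho(u,u'),\ \inf_{p,q\in G}\big[\varrho(u,p)+d_G(p,q)+\varrho(q,u')\big]\Big\}.
$$
By (5.7), $d_0$ satisfies the triangle inequality and agrees with $d_G$ on $G$.

If $p$ is a point of $G$ nearest to $u$, the straight segment gives $\varrho(u,p)\le\psi(|u-p|)$. Also, the weight is locally bounded away from $G$. So $d_0$ is finite and continuous. Conversely, $d_0$-convergence implies Euclidean convergence, because $\varrho$ dominates the Euclidean distance and $d_G$ induces the topology of the compact set $G$.

Finally, each term in the definition of $d_0$ is approximated by lengths of paths. Hence $d_0$ is a length metric. $\square$

### 5.4 The random metric

For $n\ge1$, an *$n$-chain* is a finite sequence of consecutive steps of two kinds:

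- an ordinary step from $u$ to $u'$, which costs $d_0(u,u')$;
- a jump between the two terminals of a vertex $v\in\mathcal T_n$ for which $E_v$ holds, which costs $s_v$.

Let $D_n(u,u')\le d_0(u,u')$ be the infimum of the costs of the $n$-chains from $u$ to $u'$.

Suppose that $v\in\mathcal T_n$ is faithful and that $E_v$ holds. Then each block of $v$ has an open branch. By (5.5), the jump across $v$ can be *refined*, that is, replaced by links of $v$ and jumps across its children, with the same total cost $s_v$. So on $\Omega_0$ we have $D_{n+1}\le D_n$ for all large $n$. We define
$$
D=\lim_{n\to\infty}D_n\quad\text{on }\Omega_0,\qquad D=d_0\quad\text{otherwise.}
$$
This is a Borel function of the sequence $(\mathbf 1_{E_v})_{v\ne o}$.

**Lemma 5.5.** *$D$ is a length metric.*

*Proof.* We work on $\Omega_0$. Since $D\le d_0$, it is a continuous pseudometric. To show that it is a metric with the Euclidean topology, we fix $u$ and $\rho>0$, and bound $D(u,u')$ from below uniformly over $u'\notin B_\rho(u)$.

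If $u\notin C_\infty$, choose $k$ with $u\notin C_k$ and put $H=\{u\}$. If $u\in C_\infty$, choose $k\ge1$ and $v\in\mathcal T_k$ with $u\in S_v\subset B_\rho(u)$, and put $H=S_v$. In both cases, $H$ is compact and disjoint from the closed set
$$
H'=(C_k\setminus H)\cup B_\rho(u)^c .
$$
For $n\ge k$, both ends of any jump lie in a single disc of generation $k$. So every $n$-chain from $u$ to $u'$ contains a run of ordinary steps from $H$ to $H'$. Thus $D(u,u')\ge d_0(H,H')>0$.

For the length property, take $n$ such that all vertices of generation at least $n$ are faithful. It suffices to replace each step of an $n$-chain by a path whose $D$-length exceeds the cost of the step by an arbitrarily small amount. For ordinary steps this is possible by Lemma 5.4.

For a jump across $v$, refine it repeatedly and parametrise the result by accumulated cost. The links then define a map from a subset of $[0,s_v]$ to $S_v$ which is $1$-Lipschitz for $D$. This subset is dense, since the cost of an individual jump is at least halved at each refinement. As $S_v$ is compact, the map extends to a path from $a_v$ to $b_v$ of $D$-length at most $s_v$. $\square$

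**Lemma 5.6.** *$D$ is a local metric of $\varphi$.*

*Proof.* Let $U$ be open. The case $U=\mathbf R^d$ is clear, so assume $U^c\ne\emptyset$. Take two outcomes in $\Omega_0$ for which $\mathbf 1_{E_v}$ has the same value whenever $S_v\subset U$. Let $D$ and $\tilde D$ be the corresponding metrics. We claim that $D_U=\tilde D_U$.

Fix $u\in U$ and $0<\rho<\operatorname{dist}(u,U^c)$, and put $H=\{p:\operatorname{dist}(p,U^c)\le\rho\}$. For large $n$, every disc of generation $n$ is contained in $U$ or in $H$.

For $p,p'$ close to $u$, we have $D(p,p')<D(p,H)$. For large $n$ we also have $D\le D_n$. So an $n$-chain from $p$ of cost less than $D(p,H)$ never visits $H$, and it is therefore an $n$-chain for the second outcome too. This gives $\tilde D(p,p')\le D(p,p')$. By symmetry, the two metrics agree near $u$, and the claim follows.

Now take two copies of the sequence $(\mathbf 1_{E_v})$ which share the coordinates with $S_v\subset U$ and are conditionally independent given those coordinates. By the claim, they almost surely give the same $D_U$. Hence $D_U$ is almost surely a measurable function of those coordinates, and each of them is $\mathcal F(U)$-measurable. $\square$

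*Proof of Theorem 1.4.* By (5.6) and the choice of $m_o$, with probability at least $1-\varepsilon$ all vertices are faithful and $X\le m_o\varepsilon$. We work on this event and fix $n\ge1$.

The points $x,y$ and all endpoints of jumps lie in $\mathcal W$, where $d_0=d_{\mathcal W}$. So $D_n(x,y)$ is the distance in the graph obtained from $\mathcal W$ by adding an edge of length $s_v$ across each $v\in\mathcal T_n$ for which $E_v$ holds.

In this graph, consider the cost of crossing a vertex $v$ of generation $1,\dots,n$ from one terminal to the other. We claim that it equals $\delta_v$ if $E_v$ fails, and is at most $s_v$ if $E_v$ holds. For generation $n$, this is Lemma 5.3. Suppose that it is true for the children of $v$. By faithfulness, each block of $v$ falls into one of two cases.

- Its target holds. Then it has an open branch, and it costs at most $s_v/m_v$ by (5.5).
- Its target fails. Then every branch contains a child of cost $\delta_v/m_v$. The bypass has the same length, so the block costs exactly $\delta_v/m_v$.

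Summing over the blocks proves the claim by downward induction.

The same two cases apply to the blocks of the root. There $\delta_o/m_o=\varepsilon$ and $s_o=\varepsilon$. With $\nu=\#\{k\le m_o:X>k\varepsilon\}$, we obtain
$$
\varepsilon\nu\le D_n(x,y)\le\varepsilon\nu+\varepsilon .
$$
The variable $X$ lies in the same interval. Letting $n\to\infty$ gives $|D(x,y)-X|\le\varepsilon$.

For the last sentence of the theorem, note that the field (1.2) satisfies Assumption 2. Take $X=\mathbf 1_{\{\varphi(f)>0\}}$ with $f\ne0$, and $\varepsilon=1/4$. $\square$

## Appendix A Technical proofs

### A.1 The field on separated sets

**Lemma A.1.** *Let $\varphi$ be as in (1.2), and let $U,V$ be bounded open sets with disjoint closures. Then the joint law of $(\varphi|_U,\varphi|_V)$ is absolutely continuous with respect to the product of its marginals.*

*Proof.* Let $\mathcal H_U$ and $\mathcal H_V$ be the closed linear spans of the field on the two sets. The covariance between them is given by the smooth kernel $\chi_U(x)|x-y|^{-\beta}\chi_V(y)$, where $\chi_U,\chi_V$ are cutoffs with disjoint compact supports.

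Expanding in a Fourier series on a large box, we can write this kernel as $\sum_ku_k(x)v_k(y)$, with test functions satisfying $\sum_k\|u_k\|_*\|v_k\|_*<\infty$. So the covariance form on $\mathcal H_U\times\mathcal H_V$ is of trace class. Choose orthonormal bases which diagonalise it, with correlations $\rho_k\in[0,1]$.

If $Y\in\mathcal H_U\cap\mathcal H_V$, the distribution $h\mapsto\mathbf E[YW(h)]$ is supported in $\bar U\cap\bar V=\emptyset$, so $Y=0$. Hence $\rho_k<1$ for all $k$. Since also $\sum_k\rho_k^2<\infty$, Kakutani's theorem on product measures gives the claim. $\square$

### A.2 Proof of Corollary 1.8

We identify $\varphi$ with its values on a countable dense family of test functions. After passing to a subsequence, $(\varphi,D^n)$ converges in law to a coupling $(\varphi,D)$. By Theorem 1.3 and Corollary 1.7, it suffices to show that $D$ is a local metric of $\varphi$ in this coupling.

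Let $a$ be a bounded continuous function of the metric. The law of $\varphi$ does not depend on $n$, so joint convergence implies
$$
a(D^n)\to\mathbf E[a(D)\mid\varphi]\qquad\text{weakly-}*\text{ in }L^\infty(\mathcal F(\mathbf R^d)). \tag{A.1}
$$
Suppose that $a$ is a bounded continuous function of $\Theta_U$, for a bounded open set $U$, and let $U'\supset\bar U$ be open. Then $a(D^n)$ is $\mathcal F(U')$-measurable for large $n$. Hence
$$
\mathbf E[a(D)\mid\varphi]\ \text{ is }\mathcal F(U')\text{-measurable.} \tag{A.2}
$$

Let $V$ be a second bounded open set with $\bar U\cap\bar V=\emptyset$, and let $b$ be a bounded continuous function of $\Theta_V$. Choose bounded open neighbourhoods $U'\supset\bar U$ and $V'\supset\bar V$ with disjoint closures.

Under the product of the laws of $\varphi|_{U'}$ and $\varphi|_{V'}$, the functions $a(D^n)b(D^n)$ converge weakly-$*$ to the product of the two limits. By Lemma A.1, the same is true under the joint law. Comparing with (A.1) for the function $ab$, we find
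$$
\mathbf E[a(D)b(D)\mid\varphi]=\mathbf E[a(D)\mid\varphi]\;\mathbf E[b(D)\mid\varphi].
$$
So $D_U$ and $D_V$ are conditionally independent given $\varphi$. Now $D_U=\lim_kD_{U_k}$ whenever open sets $U_k$ increase to $U$. Conditional independence therefore extends to every pair of disjoint open sets.

By Theorem 1.5 and Remark 4.3, the conditional law of $D$ given $\varphi$ is almost surely a point mass. Then (A.2) says that $D_U$ is $\mathcal F(U')$-measurable whenever $U$ is bounded and $\bar U\subset U'$. Exhausting an arbitrary open set $U'$ by such sets $U$ shows that $D$ is a local metric. $\square$

## Appendix B Symbolic index

| Symbol | Meaning | Where |
|---|---|---|
| $A(z,r)$ | Annulus $B_{2r}(z)\setminus\bar B_{r/4}(z)$ | §1.1 |
| $D_U$ | Internal metric on $U$ | §1, (2.1) |
| $\delta_v$, $s_v$ | Crossing costs when $E_v$ fails or holds | §5.2 |
| $E_v$, $S_v$ | Event and disc of the vertex $v$ | §5.2 |
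| $\mathcal F(U)$ | $\sigma$-algebra of the field in $U$ | §1 |
| $L(z,r)$, $R(z,r)$ | Distances around and across an annulus | (1.3) |
| $\mathcal T_n$, $C_n$ | Generation $n$ and the union of its discs | §5.2, §5.3 |
| $\Theta_U$ | Metric truncated at $\partial U$ | (2.2) |
| $W(h)$ | Gaussian variable dual to the shift $h$ | §2.3 |
| $\mathcal W$ | Union of all wires | §5.3 |
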